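\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\DeclareMathOperator{\id}{id}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ovot}{\mathbin{\bar{\otimes}}}

\begin{document}

\title{Equivariant injectivity of crossed products by unitary conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact quantum group and $(X,\alpha)$ a $\G$-operator system. De Ro characterised equivariant injectivity of the crossed product $X\rtimes_\alpha\G$ for the dual action and for the adjoint action. We give a short, direct proof of both results. A single unitary conjugates the dual action to $\alpha\otimes\id$ and the trivial action to the adjoint action, and it suffices to transport left inverses along these conjugations. Iterated crossed products and the duality theory of actions on von Neumann algebras are not needed. The same method shows that crossed products commute with equivariant injective envelopes for every $\G$.
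\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ham11}, Hamana treated group actions on operator spaces as comodule structures and defined their crossed products by means of the Fubini tensor product. De Ro \cite{DR23} carried this over to a locally compact quantum group $\G$. In this setting, a $\G$-operator system is an operator system $X$ with a unital, completely isometric coaction $\alpha:X\to X\ovot L^\infty(\G)$. Its crossed product $X\rtimes_\alpha\G$ carries an adjoint action $\rho=\id\otimes\Delta_r$ of $\G$ and a dual action $\sigma=\id\otimes\check\Delta_r$ of $\check\G$ (see Sections 2--4 for the definitions).

Our purpose is to simplify the proof of the main result of that paper \cite[Theorems 5.1 and 5.6]{DR23}:

\medskip\noindent
\textbf{Theorem \ref{dual} + Theorem \ref{adjoint}.} {\itshape For every locally compact quantum group $\G$ and every $\G$-operator system $(X,\alpha)$:
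\begin{enumerate}
\item $(X,\alpha)$ is $\G$-injective $\iff$ $(X\rtimes_\alpha\G,\sigma)$ is $\check\G$-injective and its fixed point space is $\alpha(X)$.
\item $(X\rtimes_\alpha\G,\rho)$ is $\G$-injective $\iff$ $\G$ is amenable and the operator system $X\rtimes_\alpha\G$ is injective.
\end{enumerate}}
\medskip

The only proof in this generality that we know of is the original one. There, (1) rests on the computation of an iterated crossed product and on a study of $\G$-complete operator spaces \cite[Propositions 4.6 and 4.4]{DR23}. Both are obtained by embedding $X$ in a von Neumann algebra and invoking duality theory \cite{Va01}, namely the equality of the Fubini crossed product with the usual one and the description of the fixed points of the dual action. Statement (2) is then derived from two applications of (1), the iterated crossed product, and an amplification lemma \cite[Lemma 5.5]{DR23} that uses Hamana's theorem on injectivity of Fubini tensor products.

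None of these results is used or reproved here. Equivariant injectivity amounts to the existence of a suitable left inverse of the action, and for the regular representation $U=1\otimes V$ one has
\[
U\sigma(z)U^*=(\alpha\otimes\id)(z),\qquad U(z\otimes1)U^*=\rho(z),\qquad z\in X\rtimes_\alpha\G.
\]
By the first identity, a left inverse $E$ of $\alpha$ gives the left inverse $w\mapsto(E\otimes\id)(UwU^*)$ of $\sigma$. This one map yields both $\check\G$-injectivity and the fixed point condition. The second identity turns equivariant left inverses of $\rho$ into invariant maps, whose restrictions to the two tensor factors give a projection and an invariant mean. This proves (2) independently of (1). Besides the basic properties of slice maps and of the regular representations, we need only the Arveson--Wittstock extension theorem and Choi's theorem on multiplicative domains.

The argument draws on earlier work as follows:
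\begin{itemize}
\item The criterion in Lemma \ref{criterion} is a variant of \cite[Proposition 2.3]{Cr17} and \cite[Proposition 3.10]{DR23}. The idea goes back to Hamana \cite{Ham85}.
\item The first identity above, and the composite of $E\otimes\id$ with conjugation by $U$, occur in \cite[Proposition 4.6, Theorem 5.1]{DR23}. They are used there for one of three steps, the amenability of the dual action. We define the map on the whole ambient algebra and check its properties directly, which makes the other two steps (injectivity and fixed points) superfluous.
\item The use of multiplicative domains to obtain $\G$-equivariance is taken from \cite[Proposition 2.6, Theorem 5.1]{DR23}. Our proof of the implication $\Longleftarrow$ in (1) is that argument, applied to a single projection. Earlier cases of (1) are in \cite{Cr17} for $X=\mathbb C$, in \cite{BC21,MP22} for groups acting on von Neumann algebras, and in \cite{DH24} for discrete quantum groups.
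\item Slicing an inner action with an invariant mean is a standard device, see \cite{SV14,CN16}. For von Neumann algebras, Proposition \ref{inner} is \cite[Proposition 6.2(3)]{DR23}, where it is deduced from a duality theorem of \cite{DD24}. Compare also \cite[Theorem 5.5]{CN16}, and the invariance of $\G$-injectivity of von Neumann algebras under cocycle twists and Morita equivalence \cite{DR24}.
\end{itemize}

The first identity also settles, in a few lines, a question left open in \cite[Section 7]{DR23}, where the compact and discrete cases are treated by separate arguments:

\medskip\noindent
\textbf{Proposition \ref{envelope}.} {\itshape For every locally compact quantum group $\G$, the crossed product takes $\G$-injective envelopes of operator systems to $\check\G$-injective envelopes.}

\section{Preliminaries}

\subsection{Operator systems and slice maps}
Operator spaces and systems are norm closed, and ucp stands for unital completely positive. For an operator space $X\subseteq B(\mathcal H)$ and a von Neumann algebra $N$, the Fubini tensor product is
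\[
X\ovot N=\{z\in B(\mathcal H)\ovot N:(\id\otimes\omega)(z)\in X\text{ for all }\omega\in N_*\}.
\]
Every complete contraction $T:X\to Y$, normal or not, has a completely contractive amplification $T\otimes\id:X\ovot N\to Y\ovot N$, determined by
\[
(\id\otimes\omega)\circ(T\otimes\id)=T\circ(\id\otimes\omega),\qquad\omega\in N_*.
\]
It is ucp (resp.\ completely isometric) if $T$ is, and it commutes with $\id\otimes S$ for every normal completely bounded map $S$ between von Neumann algebras. See \cite[Section 3]{Ham82} and \cite[Section 1]{Ham11}.

By the Arveson--Wittstock theorem \cite[Theorems 7.5 and 8.2]{Pa02}, $B(\mathcal H)$ is injective both for ucp maps and for complete contractions. Hence an operator system $X\subseteq B(\mathcal H)$ is injective exactly when there is a ucp projection of $B(\mathcal H)$ onto $X$.

We use Choi's theorem \cite[Theorem 3.18]{Pa02} in the following form. If $T$ is a ucp map between unital $C^*$-algebras and both $u$ and $T(u)$ are unitary, then
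\begin{equation}\label{choi}
T(uau^*)=T(u)T(a)T(u)^*\qquad\text{for all }a.
\end{equation}

\subsection{Locally compact quantum groups}
Throughout, $\G$ is a locally compact quantum group \cite{KV03}, and our conventions are those of \cite{DR23}. We abbreviate $M=L^\infty(\G)$ and $\check M=L^\infty(\check\G)=L^\infty(\hat\G)'$, both acting on $L^2(\G)$. The right and left regular representations of $\G$ and the right regular representation of $\check\G$ are multiplicative unitaries
\[
V\in\check M\ovot M,\qquad W\in M\ovot\check M',\qquad\check V\in M'\ovot\check M.
\]
We have $(\id\otimes\Delta)(V)=V_{12}V_{13}$. For $a\in B(L^2(\G))$, put
\[
\Delta_r(a)=V(a\otimes1)V^*,\qquad\Delta_l(a)=W^*(1\otimes a)W,\qquad\check\Delta_r(a)=\check V(a\otimes1)\check V^*.
\]
For $x\in M$ and $y\in\check M$, the coproducts and these maps are related by
\begin{equation}\label{table}
\begin{aligned}
\Delta_l(x)&=\Delta(x)=V(x\otimes1)V^*,&\qquad\Delta_l(y)&=1\otimes y,\\
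\check\Delta_r(x)&=x\otimes1,&\check\Delta_r(y)&=\check\Delta(y)=V^*(1\otimes y)V.
\end{aligned}
\end{equation}
Finally, $M$ and $\check M$ together generate the von Neumann algebra $B(L^2(\G))$. This is \cite[Proposition 2.5]{VV03}, up to conjugation by the modular conjugation of $L^\infty(\hat\G)$, which preserves $M$.

An \emph{invariant mean} is a state $m$ on $M$ with $(m\otimes\id)\Delta(x)=m(x)1$ for all $x\in M$. If one exists, $\G$ is \emph{amenable}.

\section{Equivariant operator systems, injectivity and amenability}

\begin{Def}
A $\G$-operator system $(Y,\beta)$ is an operator system $Y$ with a unital complete isometry $\beta:Y\to Y\ovot M$ satisfying $(\beta\otimes\id)\beta=(\id\otimes\Delta)\beta$. Its fixed point space is $Y^\beta=\{y\in Y:\beta(y)=y\otimes1\}$. A complete contraction $\phi:(Z,\gamma)\to(Y,\beta)$ is equivariant if $(\phi\otimes\id)\gamma=\beta\phi$. We call $(Y,\beta)$ $\G$-injective if equivariant ucp maps into $Y$ extend, as equivariant ucp maps, along every equivariant unital complete isometry of $\G$-operator systems.
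\end{Def}

One may instead ask for the extension property among $\G$-operator spaces (drop the units) and equivariant complete contractions. The proof of the next lemma applies to either version, so the two agree for $\G$-operator systems.

\begin{Lem}\label{criterion}
Let $(Y,\beta)$ be a $\G$-operator system with $Y\subseteq B:=B(\mathcal K)$. Then $(Y,\beta)$ is $\G$-injective if and only if there is an equivariant ucp map $E:(B\ovot M,\id\otimes\Delta)\to(Y,\beta)$ with $E\beta=\id_Y$.
\end{Lem}

\begin{proof}
If $Y$ is $\G$-injective, extend $\id_Y$ along the equivariant embedding $\beta:Y\to B\ovot M$. The extension is a unital complete contraction, hence ucp.

Conversely, let $\iota:(Z_0,\gamma_0)\to(Z,\gamma)$ be an equivariant embedding and $\phi:Z_0\to Y$ the map to be extended. By Arveson--Wittstock, choose a ucp map (resp.\ complete contraction) $\theta:Z\to B$ with $\theta\iota=\phi$. Then $\Phi=E\circ(\theta\otimes\id)\circ\gamma$ is a composite of equivariant maps, where $Z\ovot M$ carries the action $\id\otimes\Delta$. Moreover, $\Phi\iota=E(\phi\otimes\id)\gamma_0=E\beta\phi=\phi$.
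\end{proof}

For an inner action, a change of variables splits this criterion in two.

\begin{Prop}\label{inner}
Let $(Y,\beta)$ be a $\G$-operator system with $Y\subseteq B:=B(\mathcal K)$. Suppose that $\beta(y)=U(y\otimes1)U^*$ for a unitary $U\in Y\ovot M$ with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. Then $(Y,\beta)$ is $\G$-injective if and only if $Y$ is injective and $\G$ is amenable.
\end{Prop}

\begin{proof}
The formula $F(v)=E(UvU^*)$ is a bijection between the ucp maps $E:B\ovot M\to Y$ with $E\beta=\id_Y$ and the ucp maps $F:B\ovot M\to Y$ with $F(y\otimes1)=y$ for $y\in Y$. Since $U\in Y\ovot M$, every such $F$ satisfies $(F\otimes\id)(U_{13})=U$. By \eqref{choi}, we get for $v\in B\ovot M$
\begin{align*}
(E\otimes\id)(\id\otimes\Delta)(UvU^*)&=(F\otimes\id)\big(U_{13}(\id\otimes\Delta)(v)U_{13}^*\big)=U\big[(F\otimes\id)(\id\otimes\Delta)(v)\big]U^*,\\
\beta(E(UvU^*))&=U\big[F(v)\otimes1\big]U^*.
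\end{align*}
So by Lemma \ref{criterion}, $Y$ is $\G$-injective if and only if some such $F$ is invariant:
\begin{equation}\label{invariant}
(F\otimes\id)(\id\otimes\Delta)(v)=F(v)\otimes1,\qquad v\in B\ovot M.
\end{equation}

Given an invariant $F$, the map $b\mapsto F(b\otimes1)$ is a ucp projection of $B$ onto $Y$, and $x\mapsto f(F(1\otimes x))$ is an invariant mean for any state $f$ on $Y$.

Conversely, let $P:B\to Y$ be a ucp projection and $m$ an invariant mean. The ucp map $\id\otimes m:B\ovot M\to B$ is defined by $\mu\circ(\id\otimes m)=m\circ(\mu\otimes\id)$ for $\mu\in B_*$. It satisfies \eqref{invariant}, because after applying $\mu\otimes\id$ that equation reads $(m\otimes\id)\Delta(x)=m(x)1$ with $x=(\mu\otimes\id)(v)$. Hence $F=P\circ(\id\otimes m)$ is as required.
\end{proof}

\section{Crossed products}

For the rest of the paper, fix a $\G$-operator system $(X,\alpha)$ with $X\subseteq B(\mathcal H)$, and put
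\[
B=B(\mathcal H)\ovot B(L^2(\G)),\qquad U=1\otimes V\in B\ovot M.
\]
In leg notation $B$ counts as one leg, so $(\id\otimes\Delta)(U)=U_{12}U_{13}$. In an expression such as $\id\otimes\Delta_l$, the second map always acts on the last copy of $B(L^2(\G))$. The algebra $B$ carries the $\G$-action $\rho=\id\otimes\Delta_r$ and the $\check\G$-action $\sigma=\id\otimes\check\Delta_r$. By definition $\rho(b)=U(b\otimes1)U^*$ for all $b\in B$, and by \eqref{table}
\begin{equation}\label{onM}
\rho(b)=(\id\otimes\Delta)(b),\qquad\sigma(b)=b\otimes1,\qquad b\in B(\mathcal H)\ovot M.
\end{equation}

\begin{Def}[\cite{Ham11,DR23}]
The crossed product of $(X,\alpha)$ is the operator system
\[
C=X\rtimes_\alpha\G=\{z\in X\ovot B(L^2(\G)):(\alpha\otimes\id)(z)=(\id\otimes\Delta_l)(z)\}\subseteq B.
\]
\end{Def}

By \eqref{table}, $C$ contains $\alpha(X)$ and $1\otimes\check M$. In particular, $U\in C\ovot M$.

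\begin{Lem}\label{conjugate}
The actions $\rho$ and $\sigma$ restrict to $C$, and
\begin{equation}\label{key}
U\sigma(z)U^*=(\alpha\otimes\id)(z),\qquad z\in C.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{table}, $V\check\Delta_r(a)V^*=\Delta_l(a)$ for $a\in M\cup\check M$, and hence for all $a\in B(L^2(\G))$. This gives \eqref{key}.

Let $\delta$ be $\Delta_r$ or $\check\Delta_r$. Then $(\Delta_l\otimes\id)\delta=(\id\otimes\delta)\Delta_l$. Indeed, on $M$ this follows from \eqref{table} and coassociativity, and both sides send $y\in\check M$ to $1\otimes\delta(y)$. So for a normal functional $\omega$, the map $S=(\id\otimes\omega)\delta$ satisfies $\Delta_lS=(\id\otimes S)\Delta_l$. Therefore $\id\otimes S$ preserves $C$, which is the first assertion.
\end{proof}

\section{Equivariant injectivity of crossed products}

\begin{Theorem}\label{dual}
The following are equivalent:
\begin{enumerate}
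\item $(X,\alpha)$ is $\G$-injective.
\item $(C,\sigma)$ is $\check\G$-injective and $C^\sigma=\alpha(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)\implies(2)$ By \eqref{onM}, $\alpha:(X,\alpha)\to(B,\rho)$ is equivariant, so it has an equivariant ucp left inverse $E:(B,\rho)\to(X,\alpha)$. Consider the ucp map
\[
R:B\ovot\check M\to X\ovot B(L^2(\G)),\qquad R(w)=(E\otimes\id)(UwU^*).
\]
The last leg of $U$ lies in $M$ and that of $w$ lies in $\check M$, so \eqref{table} gives
\begin{align*}
(\id\otimes\Delta_l)(UwU^*)&=U_{12}U_{13}w_{13}U_{13}^*U_{12}^*=(\rho\otimes\id)(UwU^*),\\
(\id\otimes\check\Delta_r)(UwU^*)&=U_{12}(\id\otimes\check\Delta)(w)U_{12}^*.
\end{align*}
Applying $E\otimes\id\otimes\id$ to both lines and using $(E\otimes\id)\rho=\alpha E$, we obtain
\[
(\id\otimes\Delta_l)(R(w))=(\alpha\otimes\id)(R(w)),\qquad\sigma(R(w))=(R\otimes\id)(\id\otimes\check\Delta)(w).
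\]
Thus $R$ takes values in $C$ and is $\check\G$-equivariant. By \eqref{key}, $R(\sigma(z))=(E\alpha\otimes\id)(z)=z$ for $z\in C$. Lemma \ref{criterion}, applied to $\check\G$, now shows that $(C,\sigma)$ is $\check\G$-injective. Finally, $\alpha(X)\subseteq C^\sigma$ by \eqref{onM}, and every $z\in C^\sigma$ satisfies
\[
z=R(z\otimes1)=(E\otimes\id)\rho(z)=\alpha(E(z))\in\alpha(X).
\]

$(2)\implies(1)$ Extend $\id_C$ to a $\check\G$-equivariant ucp map $P:(B,\sigma)\to(C,\sigma)$. Since $U\in C\ovot M$, we have $(P\otimes\id)(U)=U$, so $(P\otimes\id)\rho=\rho P$ by \eqref{choi}. By \eqref{onM}, $P$ maps $B(\mathcal H)\ovot M$ into $C^\sigma=\alpha(X)$, and
\[
E=\alpha^{-1}\circ P:(B(\mathcal H)\ovot M,\id\otimes\Delta)\to(X,\alpha)
\]
is an equivariant ucp map. As $P$ fixes $\alpha(X)$, we have $E\alpha=\id_X$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{Theorem}\label{adjoint}
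The following are equivalent:
\begin{enumerate}
\item $(C,\rho)$ is $\G$-injective.
\item $\G$ is amenable and $C$ is an injective operator system.
\end{enumerate}
\end{Theorem}

\begin{proof}
We have $\rho(z)=U(z\otimes1)U^*$ and $U\in C\ovot M$, so this is Proposition \ref{inner}.
\end{proof}

\section{Equivariant injective envelopes of crossed products}

The proof of the main theorem is complete, and we end with an application. Let $X_0\subseteq X$ be an operator subsystem with $\alpha(X_0)\subseteq X_0\ovot M$. We call $X$ a \emph{$\G$-injective envelope} of $X_0$ if $X$ is $\G$-injective and $\id_X$ is the only equivariant ucp map $X\to X$ that fixes $X_0$ pointwise. By \cite[Proposition 3.7]{DR23}, this agrees with the definition by minimality, and every $X_0$ has a unique envelope $I^1_\G(X_0)$. We need that result only to give meaning to this notation.

\begin{Prop}\label{envelope}
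If $X$ is a $\G$-injective envelope of $X_0$, then $(X\rtimes_\alpha\G,\sigma)$ is a $\check\G$-injective envelope of $X_0\rtimes_\alpha\G$. That is,
\[
I^1_{\check\G}(X_0\rtimes_\alpha\G)=I^1_\G(X_0)\rtimes\G.
\]
\end{Prop}

\begin{proof}
By Theorem \ref{dual}, $C$ is $\check\G$-injective and $C^\sigma=\alpha(X)$. Let $T:C\to C$ be a $\check\G$-equivariant ucp map that fixes $X_0\rtimes_\alpha\G$ pointwise, and extend it to a ucp map $T:B\to B$. Since $T$ fixes $1\otimes\check M$, we have $(T\otimes\id)(U)=U$. By \eqref{choi}, $T\otimes\id$ commutes with conjugation by $U$ on $B\ovot B(L^2(\G))$. In particular, $(T\otimes\id)\rho=\rho T$.

As $T$ preserves $C^\sigma=\alpha(X)$, it follows that $\alpha^{-1}T\alpha:X\to X$ is an equivariant ucp map fixing $X_0$. Hence $T\alpha=\alpha$. For $z\in C$, \eqref{key} now gives
\[
U\sigma(T(z))U^*=(T\otimes\id)(U\sigma(z)U^*)=(T\alpha\otimes\id)(z)=(\alpha\otimes\id)(z)=U\sigma(z)U^*,
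\]
so $T(z)=z$.
\end{proof}

\begin{thebibliography}{Ham85}

\bibitem[BC21]{BC21} A. Bearden and J. Crann, \emph{A weak expectation property for operator modules, injectivity and amenable actions}, Internat. J. Math. \textbf{32} (2021).

\bibitem[Cr17]{Cr17} J. Crann, \emph{Amenability and covariant injectivity of locally compact quantum groups II}, Canad. J. Math. \textbf{69} (2017), 1064--1086.

\bibitem[CN16]{CN16} J. Crann and M. Neufang, \emph{Amenability and covariant injectivity of locally compact quantum groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 495--513.

\bibitem[DD24]{DD24} K. De Commer and J. De Ro, \emph{Approximation properties for dynamical $W^*$-correspondences}, Adv. Math. \textbf{458} (2024).

\bibitem[DR23]{DR23} J. De Ro, \emph{Equivariant injectivity of crossed products}, arXiv:2312.10738.

\bibitem[DR24]{DR24} J. De Ro, \emph{Morita theory for dynamical von Neumann algebras}, arXiv:2410.17407.

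\bibitem[DH24]{DH24} J. De Ro and L. Hataishi, \emph{Actions of compact and discrete quantum groups on operator systems}, arXiv:2304.14055.

\bibitem[Ham82]{Ham82} M. Hamana, \emph{Tensor products for monotone complete $C^*$-algebras, I}, Japan. J. Math. \textbf{8} (1982), 259--283.

\bibitem[Ham85]{Ham85} M. Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^ohoku Math. J. \textbf{37} (1985), 463--487.

\bibitem[Ham11]{Ham11} M. Hamana, \emph{Injective envelopes of dynamical systems}, Toyama Math. J. \textbf{34} (2011), 23--86.

\bibitem[KV03]{KV03} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[MP22]{MP22} A. McKee and R. Pourshahami, \emph{Amenable and inner amenable actions and approximation properties for crossed products by locally compact groups}, arXiv:2012.14455.

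\bibitem[Pa02]{Pa02} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem[SV14]{SV14} P. M. So{\l}tan and A. Viselter, \emph{A note on amenability of locally compact quantum groups}, Canad. Math. Bull. \textbf{57} (2014), 424--430.

\bibitem[Va01]{Va01} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

\bibitem[VV03]{VV03} S. Vaes and A. Van Daele, \emph{The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups}, Operator algebras and mathematical physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003, 379--400.

\end{thebibliography}

\end{document}
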